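\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\init}{\operatorname{in}}
\newcommand{\edim}{\operatorname{edim}_{NND}}

\begin{document}

\title{Newton non-degenerate surfaces in toric varieties and splice quotient singularities}
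\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Surface singularities, splice quotients, Newton non-degeneracy, tropical geometry}
\subjclass[2020]{14B05, 14T90, 32S05, 14M25}

\begin{abstract}
Cueto, Popescu-Pampu and Stepanov proved that splice type surface singularities are Newton non-degenerate complete intersections. We extend their theorem to a characterization of all splice quotients. Let $Y$ be the normalization of a Newton non-degenerate surface germ in an arbitrary affine toric variety. The germ need not be a complete intersection or have an isolated singularity. If the link of $Y$ is a rational homology sphere and its universal abelian cover is obtained by extracting roots of monomials, then $Y$ is a splice quotient, and its end curves are cut out by monomials. Every splice quotient arises in this way. We also settle a question of the same authors on the Newton non-degenerate embedding dimension. It equals the number of leaves of the splice diagram in the coprime case and in the equivariant setting, but in general the difference is unbounded.
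\end{abstract}

\maketitle

\section{Introduction}

A \emph{splice diagram} is a tree with weights around its nodes. To a suitable diagram with $t$ leaves, Neumann and Wahl \cite{NW1,NW2} attach systems of $t-2$ equations in $\CC^t$, which define the surface singularities of \emph{splice type}. Their quotients by certain finite diagonal groups are the \emph{splice quotients}. This class contains the weighted homogeneous and the rational singularities with rational homology sphere links \cite{NW3}. It was once conjectured to contain all Gorenstein singularities with integral homology sphere links, but counterexamples were found in \cite{LMN}.

Cueto, Popescu-Pampu and Stepanov \cite[Theorems 1.1 and 1.2]{CPS} proved that splice type systems are Newton non-degenerate in the sense of Khovanskii \cite{Kh}, and that their local tropicalizations are cones over their splice diagrams. The purpose of this paper is to show that Newton non-degeneracy characterizes splice quotients. We allow any toric ambient space, and we assume nothing about the equations outside its torus.

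Let $N$ be a lattice of rank $n$ with dual $M$, and let $\sigma\subset N_\R$ be a strongly convex rational cone of dimension $n$. Write $\cX_\sigma$ for the associated affine toric variety, $\TT$ for its torus and $o$ for its fixed point. A \emph{Newton non-degenerate presentation} of dimension $n$ of a normal surface germ $Y$ consists of two data:
\begin{itemize}
\item a Newton non-degenerate system $f_1,\dots,f_{n-2}$ on $(\cX_\sigma,o)$ (see Definition~\ref{def:nnd});
\item an identification of $Y$ with the normalization of an irreducible component, at $o$, of the closure of $\{f_1=\dots=f_{n-2}=0\}\cap\TT$.
\end{itemize}
The irreducible curves $C\subset Y$ that map outside $\TT$ are the \emph{boundary curves}. The orders of the monomials along $C$ define a \emph{boundary vector} $w_C\in N$. Let $\boxed{L}\subset N$ be the subgroup generated by these vectors. Let $\boxed{\Sigma}$ be the link of $Y$, and let $\Sigma^\circ$ be the complement in $\Sigma$ of the boundary curves. The map $\Sigma^\circ\to\TT$ induces homomorphisms
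\[
\rho\colon H_1(\Sigma^\circ)\to H_1(\TT)=N\qquad\text{and}\qquad \bar\rho\colon H_1(\Sigma)\to N/L .
\]
We call the presentation \emph{faithful} if $\bar\rho$ is injective. When $H_1(\Sigma)$ is finite, this means that the universal abelian cover of $Y$ is obtained by extracting roots of monomials.

Throughout, $Y$ denotes a normal surface singularity with rational homology sphere link which is neither smooth nor a cyclic quotient. We write $t$ for the number of leaves of its minimal good resolution graph. Our main result is the following.

\begin{theorem}\label{thm:main}
The singularity $Y$ is a splice quotient if and only if it has a faithful Newton non-degenerate presentation. For every such presentation:
\begin{enumerate}
\item the distinct boundary vectors are linearly independent;
\item each leaf of the minimal good resolution graph has an end curve which is the zero set on $Y$ of a monomial;
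\item the dimension of the presentation is at least $t$.
\end{enumerate}
Every splice quotient has such a presentation of dimension $t$.
\end{theorem}

For integral homology spheres, faithfulness is automatic. In this case the complete intersection property is a conclusion rather than a hypothesis.

\begin{corollary}\label{cor:zhs}
Assume that $\Sigma$ is an integral homology sphere. Then $Y$ has a Newton non-degenerate presentation in some toric variety if and only if it is a complete intersection of splice type.
\end{corollary}

In particular, the Gorenstein counterexamples mentioned above have no Newton non-degenerate presentation in any toric variety. For rational homology spheres we obtain the converse of \cite[Theorem 1.1]{CPS} for universal abelian covers.

\begin{corollary}\label{cor:uac}
Let $X$ be the universal abelian cover of $Y$. Then $Y$ is a splice quotient if and only if $X$ has an embedding in some $\CC^n$, equivariant for a diagonal action of $H_1(\Sigma)$, whose image is a Newton non-degenerate complete intersection defined by eigenfunctions. The least such $n$ is $t$.
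\end{corollary}

Let $\edim(X)$ be the least $n$ such that a germ $X$ embeds in $\CC^n$ as a Newton non-degenerate complete intersection. Question~7.17 of \cite{CPS} asks whether this is the number of leaves of the splice diagram, when $X$ is of splice type and no edge ending in a leaf has weight one. Corollary~\ref{cor:uac} answers the equivariant version. Our second main result answers the question itself.

\begin{theorem}\label{thm:edim}
Consider splice type singularities $X$ whose diagrams have no weight one on an edge ending in a leaf.
\begin{enumerate}
\item If the diagram is coprime, then $\edim(X)$ equals its number of leaves.
\item For every $k\geq2$ there is such an $X$ whose diagram has $3k$ leaves and with $\edim(X)\leq 2k$.
\end{enumerate}
\end{theorem}

Faithfulness cannot be omitted from Theorem~\ref{thm:main}. For instance, $x^4+y^4+z^3$ is Newton non-degenerate in $\CC^3$ and has a rational homology sphere link, but its graph has four leaves. We do not determine $\edim$ for all non-coprime diagrams. Nor do we treat the weaker, ideal-theoretic notion of non-degeneracy from \cite{AGS}, since our proof varies the coefficients of the equations independently.

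The closest earlier work, besides \cite{CPS}, is the End Curve Theorem of Neumann and Wahl \cite{NW3}, which is the last step of our proof. Newton non-degenerate hypersurfaces in $\CC^3$ with rational homology sphere links were analyzed by Braun and N\'emethi \cite{BN}. Non-degenerate Weil divisors in affine toric varieties were studied by N\'emethi and Sigur{\dh}sson \cite{NS}; for surfaces, this is the case $n=3$ of our setting.

Our method has two steps. We first degenerate the coefficients, as in Viro's patchworking \cite{St} and Mikhalkin's pair-of-pants decompositions \cite{Mi}. This cuts $\Sigma$ into pieces governed by one trinomial and $n-3$ binomials. We then build systems of monomial coordinates, called \emph{frames}, moving inwards from the boundary curves. One of their axioms is the mixed dominating condition of Fischer and Shapiro \cite{FS}, which underlies Delorme's gluing of numerical semigroups \cite{De}. For the relation between gluing and splicing, see \cite{NW2,AMO}.

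The paper is organized as follows. Section~\ref{sec:prelim} recalls the results we use and proves the easy implication of Theorem~\ref{thm:main}. Section~\ref{sec:decomp} constructs the decomposition of the link, and Section~\ref{sec:frames} develops frames. Sections~\ref{sec:indep} and~\ref{sec:end} complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:edim} contains the proof of Theorem~\ref{thm:edim}.

\section{Splice quotients and Newton non-degeneracy}\label{sec:prelim}

In this section we fix terminology, following \cite{NW1,CPS}, and state the two theorems on which we rely.

A splice diagram is a finite tree without bivalent vertices, with at least one node, and with a positive integer weight $d_{v,e}$ for each node $v$ and each edge $e$ at $v$. It is \emph{coprime} if the weights at each node are pairwise coprime. For an edge joining two nodes, the product of its two weights must exceed the product of the other weights at these nodes. Each leaf $\lambda$ has a variable $z_\lambda$. Let $\ell'_{v,\lambda}$ be the product of the weights adjacent to, but not on, the path from $v$ to $\lambda$, omitting those at $v$. A monomial $\prod z_\lambda^{a_\lambda}$ in the leaves beyond $e$ is \emph{admissible} for $(v,e)$ if $\sum a_\lambda\ell'_{v,\lambda}=d_{v,e}$. The \emph{semigroup condition} asks that such monomials exist.

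At a node of valency $q$, a \emph{splice type system} has $q-2$ linear combinations of $q$ admissible monomials, one for each edge. All maximal minors of the coefficient matrix must be non-zero, and terms of higher weight may be added. The singularity $Y$ is a \emph{splice quotient} if its universal abelian cover is defined in $\CC^t$ by a splice type system of eigenfunctions for the natural diagonal action of $H_1(\Sigma)$.

\begin{definition}\label{def:nnd}
A system $f_1,\dots,f_{n-2}$ of non-zero holomorphic germs on $(\cX_\sigma,o)$ is \emph{Newton non-degenerate} if, for every $w$ in the interior $\sigma^\circ$ of $\sigma$, the initial forms $\init_w(f_j)$ have linearly independent differentials at their common zeros in $\TT$. A surface germ in $\CC^n$ is a \emph{Newton non-degenerate complete intersection} if its ideal is generated by such a system and it lies in no coordinate hyperplane.
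\end{definition}

Without the last requirement the condition would be vacuous, as one could add a new coordinate to the equations.

\begin{theorem}[{\cite[Theorem 1.1]{CPS}}]\label{thm:CPS}
A splice type system defines an irreducible isolated surface singularity, and presents it as a Newton non-degenerate complete intersection.
\end{theorem}

An \emph{end curve} for a leaf of a good resolution graph is the image in $Y$ of a smooth curve germ meeting the corresponding exceptional curve transversally, at a smooth point of the exceptional divisor.

\begin{theorem}[End Curve Theorem, \cite{NW3}]\label{thm:ECT}
Assume that each leaf of the minimal good resolution graph of $Y$ has an end curve which is the zero set of a holomorphic function. Then $Y$ is a splice quotient, and suitable roots of these functions are coordinates for the splice type system.
\end{theorem}

\begin{lemma}\label{lem:quot}
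An embedding $X\subset\CC^n$ as in Corollary~\ref{cor:uac} gives a faithful Newton non-degenerate presentation of $Y$ of dimension $n$.
\end{lemma}

\begin{proof}
Put $H=H_1(\Sigma)$. Then $Y\subset\CC^n/H=\cX_\sigma$, where $N\supset\Z^n$ and $N/\Z^n\simeq H$. Multiply the equations by monomials to make them invariant. They remain non-degenerate, since $(\CC^*)^n\to\TT$ is \'etale. The cover $X\to Y$ is unramified along the boundary curves, so $L\subset\Z^n$. The composite $H_1(\Sigma)\to N/L\to N/\Z^n$ classifies this cover. Hence it is an isomorphism, and $\bar\rho$ is injective.
\end{proof}

By Theorem~\ref{thm:CPS} and Lemma~\ref{lem:quot}, every splice quotient has a faithful presentation of dimension $t$. From now until the end of Section~\ref{sec:end} we fix an arbitrary faithful presentation of $Y$.

\section{A trinomial decomposition of the link}\label{sec:decomp}

In this section we decompose $\Sigma$ into pieces described by trinomials, and we translate faithfulness into statements about lattices.

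Choose a regular subdivision of $\sigma$ refining the Newton fans of the $f_j$. The fiber over $o$ of the associated toric modification is the union of the orbits whose cones meet $\sigma^\circ$. By non-degeneracy, the strict transforms of the $f_j$ define near this fiber a smooth surface transversal to all orbits (see \cite{Kh,Oka}). One of its connected components is a good resolution of $Y$. The toric boundary cuts out on it a normal crossings divisor $\bigcup E_u$, formed by the exceptional curves and the strict transforms of the boundary curves.

Let $\boxed{G}$ be the dual graph of this divisor. It is a tree, and the compact curves $E_u$ are rational. Each $E_u$ lies in the divisor of a ray with primitive vector $w_u$, and $E_u$ is compact if and only if $w_u\in\sigma^\circ$. In particular, the boundary vectors are primitive and lie on $\partial\sigma$. The meridian $\gamma_u\in H_1(\Sigma^\circ)$ of $E_u$ satisfies $\rho(\gamma_u)=w_u$.

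Let $\boxed{A_j}\subset M$ be the finite set of exponents of $f_j$ on compact faces of its Newton polyhedron. We call $m\in A_j$ \emph{minimal at} $x\in\sigma$ if it minimizes $\langle x,\cdot\rangle$ on $A_j$. For a pair $\{m_j,m_j'\}\subset A_j$ we write $\boxed{r_j}=m_j-m_j'$, and view it as a linear form on $N$.

\begin{proposition}\label{prop:decomp}
There is a tree $\Gamma$, obtained from $G$ by replacing each compact vertex $u$ with a tree $\Gamma_u$ and erasing bivalent vertices, whose ends are the boundary curves. There is also a decomposition of $\Sigma$ along tori indexed by the edges of $\Gamma$. They have the following properties.
\begin{enumerate}
\item The piece at an end $C$ is a tubular neighborhood of $C\cap\Sigma$. The piece $\Sigma_v$ at a node $v\in\Gamma_u$ is a circle bundle with fiber $\gamma_v:=\gamma_u$ over a sphere with holes. We put $w_v=w_u$.
\item Each edge $e$ carries pairs $\{m_j,m_j'\}\subset A_j$, $1\le j\le n-2$, with linearly independent $r_j$. The map $\rho$ identifies the first homology of its torus with $\boxed{N_e}=N\cap\bigcap_j\ker r_j$. Each edge $uu'$ of $G$ is part of an edge of $\Gamma$ whose exponents are minimal at $w_u$ and at $w_{u'}$.
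\item Each node $v$ carries an index $k$, a triple $p_0,p_1,p_2\in A_k$, and pairs for $j\neq k$. Each edge at $v$ carries these pairs, together with $\{p_0,p_1,p_2\}\smallsetminus\{p_l\}$ for some $l$, called its \emph{type}. The lattice $\boxed{N_v}=N\cap\bigcap_{j\ne k}\ker r_j$ has rank three and equals $\rho(H_1(\Sigma_v))$.
\item Up to translation, the $p_l$ span a lattice triangle dual to $N_v/\Z w_v$. The number of edges of type $l$ is the lattice length of the side opposite to $p_l$. For such an edge $e$, the class $\nu_e\in H_1(\Sigma_v)/\Z\gamma_v$ of the loop around the corresponding hole maps to the primitive inner normal of that side. The triangle has side lengths $(1,1,g)$ and normalized area $g$, or side lengths $(2,2,2)$ and normalized area $4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose integers $h_{j,m}$, for $m\in A_j$, outside finitely many hyperplanes, so that the following holds. If $\omega\in N_\R$ and $\langle\omega,m\rangle+h_{j,m}$ is constant on each of some subsets $A_j'\subset A_j$, then these subsets are affinely independent and their directions are in direct sum. Multiply the coefficient of $m$ in $f_j$ by $\epsilon^{h_{j,m}}$. Non-degeneracy is a Zariski open condition, so it persists for all but finitely many $\epsilon$. For these values, the compact curves $E_u$ and their special points vary in smooth proper families. Following a path from $1$ to a small value of $\epsilon$, we identify $G$ and its vectors $w_u$ with those of the deformed system.

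Fix a compact vertex $u$, and keep only the exponents minimal at $w_u$. Let $\cG_u\subset N_\R/\R w_u$ be the set of $\omega$ for which, for each $j$, the minimum of $\langle\omega,m\rangle+h_{j,m}$ is attained at least twice. By the choice of $h$, this set is a graph. The minimizers form $n-2$ pairs along an edge, and $n-3$ pairs and one triple at a vertex. After scaling $h$ beforehand, we may assume that the vertices are lattice points and that each component which is a line contains a lattice point. We mark one such point as a vertex.

The cone over $\cG_u\times\{1\}$ defines a toric variety mapping to the $\epsilon$-line, with reduced zero fiber. Consider in it the closure of the family of curves defined by the $w_u$-initial forms. It is proper over a small disk \cite[Proposition 2.3]{Te}. It meets the orbits over $\epsilon=0$ along the zero sets of the binomial and trinomial systems above, and transversally, because their exponent differences are independent. So it is a family of nodal curves with disjoint marked sections (compare \cite{HK}). Since $E_u$ is rational, its limit is a tree of smooth rational curves. Let $\Gamma_u$ be the dual tree of this limit, with a half-edge for each marked point.

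The pairs on the half-edge towards $u'$ are determined by the valuation in $\epsilon$ of the point $E_u\cap E_{u'}$. Therefore they agree with those seen from $u'$, and they are minimal at $w_u$ and $w_{u'}$. Gluing the $\Gamma_u$ gives a labelled tree. Its bivalent vertices are the marked ones, and have the same pairs on both sides. We erase them.

At any other vertex $v$, the binomials define cosets of the torus with cocharacter lattice $N_v/\Z w_v$. The corresponding component is the zero set of a trinomial in one such coset. Its punctures are counted by the side lengths $g_0\le g_1\le g_2$ of the triangle. As its genus is zero, the triangle has no interior lattice point. By Pick's formula its normalized area is $g_0+g_1+g_2-2$, and this area is a multiple of $g_1g_2$. Hence $(g_1-1)(g_2-2)\le0$, which leaves the two cases in (4). In both the area equals $g_1g_2$, so the inner normals generate $N_v/\Z w_v$.

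Finally, $\Sigma$ is plumbed from circle bundles over the $E_u$. Draw disjoint circles on $E_u$ which partition its special points as the edges of $\Gamma_u$ do. Cut $\Sigma$ along the tori over them and along the plumbing tori, discarding parallel copies. On each component of the limit curve, the orders of a monomial sum to zero. So the primitive direction of an edge of $\Gamma_u$ is the sum, modulo $w_u$, of the vectors $w_{u'}$ at the marked points beyond it. This sum is also the image under $\rho$ of the corresponding circle. The assertions about $\rho$ follow.
\end{proof}

The tree $\Gamma$ has a node, because $Y$ is not a cyclic quotient. We now consider oriented edges $e$, and write $\bar e$ for the opposite orientation. The \emph{branch} of $e$ is the part of $\Gamma$ towards which it points. Let $\Sigma_e$ be the corresponding part of $\Sigma$, and put $\boxed{P_e}=\rho(H_1(\Sigma_e\cap\Sigma^\circ))$. The kernel of $H_1(\partial\Sigma_e)\to H_1(\Sigma_e)$ is infinite cyclic. Let $\tk_e$ be a generator, and put $\boxed{\kappa_e}=\rho(\tk_e)\in L$.

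\begin{lemma}\label{lem:MV}
Let $v$ be a node, and let $e$ range over the edges leaving $v$.
\begin{enumerate}
\item The $\tk_e$ form a basis of $H_1(\Sigma_v)\cap\rho^{-1}(L)$, which has finite index in $H_1(\Sigma_v)$. Also $\kappa_e,\kappa_{\bar e}$ form a basis of $L\cap N_e$.
\item If $x_e\in P_e+\Q N_e$ and $\sum_e x_e\in L+\Q N_v$, then $x_e\in L+\Q N_e$ for each $e$.
\item The group $P_e$ lies in the rational span of $N_e$ and of the boundary vectors in the branch of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By faithfulness, a class is mapped into $L$ exactly when it vanishes in the finite group $H_1(\Sigma)$. Consider the Mayer--Vietoris sequence
\[
\textstyle\bigoplus_e H_1(\partial\Sigma_e)\longrightarrow H_1(\Sigma_v)\oplus\bigoplus_e H_1(\Sigma_e)\longrightarrow H_1(\Sigma).
\]
It shows that the $\tk_e$ generate the kernel of $H_1(\Sigma_v)\to H_1(\Sigma)$. Their number is the rank of $H_1(\Sigma_v)$, so they form a basis. The same argument applies to a single torus. This proves (1).

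For (2), we may assume that $x_e\in P_e$. Then $\sum x_e\in L+N_v=L+\rho(H_1(\Sigma_v))$. By exactness, a lift of $x_e$ is homologous in $\Sigma_e$ to a class of $\partial\Sigma_e$, so $x_e\in L+N_e$. Item (3) holds because $H_1(\Sigma_e)/H_1(\partial\Sigma_e)$ is a quotient of $H_1(\Sigma)$, hence is finite.
\end{proof}

\begin{lemma}\label{lem:pos}
The signs can be chosen so that each $\kappa_e$ is a combination, with positive coefficients, of all the $w_C$ in the branch of $e$. If $e$ points to an end $C$, then $\kappa_e=w_C$. If $e$ leaves a node $v$, then:
\begin{enumerate}
\item $\tk_e\equiv\delta_e\nu_e$ modulo $\gamma_v$, for a positive integer $\boxed{\delta_e}$;
\item $w_v$ is a positive combination of $\kappa_e$ and $\kappa_{\bar e}$;
\item $\kappa_{\bar e}$ is a positive combination of the $\kappa_{e'}$, for the other edges $e'$ leaving $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
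The $\gamma_C$ form a basis of $H_1(\Sigma^\circ;\Q)$, and $\tk_e$ involves only those in the branch of $e$. For compact $u$ we have $\sum_{u'}(E_u\cdot E_{u'})\gamma_{u'}=0$. The inverse of the intersection matrix of a connected set of exceptional curves has negative entries. Hence $\gamma_v$ is a positive combination of all the $\gamma_C$. Expand it in the basis $\tk_e,\tk_{\bar e}$, and in the basis of Lemma~\ref{lem:MV}(1). Comparing supports fixes the signs and proves (2) and (3).

Now let $v\in\Gamma_u$, and let $uu'$ be an edge of $G$. Solving only the relations beyond this edge shows that, for some $\theta\in\Q$, the class $\gamma_{u'}-\theta\gamma_u$ is a positive combination of the $\gamma_C$ beyond it. Sum these classes over the edges $uu'$ in the direction of $e$. The result lies in $H_1(\partial\Sigma_e;\Q)$ and is congruent to $\nu_e$. By its support it is a positive multiple of $\tk_e$, which proves (1).
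\end{proof}

In particular $\kappa_e\in\sigma\smallsetminus\{0\}$. We will often use that non-zero vectors of $\sigma$ satisfy no non-trivial relation with non-negative coefficients. We call an edge at a node \emph{single} if no other edge there has its type.

\begin{lemma}\label{lem:node}
At a node $v$, all edges of type $l$ leaving $v$ have the same vector $\kappa_l$. The vectors $\kappa_0,\kappa_1,\kappa_2$ form a basis of $L\cap N_v$, and there are positive integers $d_l$ with
\[
\langle a_0\kappa_0+a_1\kappa_1+a_2\kappa_2,\ p_l-p_{l'}\rangle=a_ld_l-a_{l'}d_{l'} .
\]
Moreover:
\begin{enumerate}
\item If $e$ has type $l$, then $\delta_e$ divides $d_l$.
\item If type $l$ has several edges, then $d_l=1$, and the other two types are single and have $d_{l'}>1$.
\item If $e_0$ is single of type $0$, then $p_1-p_2$ maps $N_v$ onto $\Z$, and $\kappa_{\bar e_0}=(d_2\kappa_1+d_1\kappa_2)/\gcd(d_1,d_2)$.
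\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\ne e'$ have the same type. Choose lifts of $\nu_e$ and $\nu_{e'}$ to their tori with the same image in $N_e=N_{e'}$. By Lemma~\ref{lem:MV}(1), their difference is an integral combination $\sum_a n_a\tk_a$ over the edges $a$ leaving $v$, and $\sum_a n_a\kappa_a=0$. The only relation among the $\nu_a$ is $\sum\nu_a=0$. So, for some integer $s$, we have $n_e\delta_e=s+1$, $n_{e'}\delta_{e'}=s-1$, and $n_a\delta_a=s$ for the other edges. The $n_a$ must take both signs, so $s=0$. Hence $\delta_e=\delta_{e'}=1$ and $\kappa_e=\kappa_{e'}$. The assertion about bases follows from Lemma~\ref{lem:MV}(1).

Suppose that the side lengths are $(2,2,2)$. Then all $\delta_a=1$, so $\sum\tk_a=q\gamma_v$ for an integer $q$, and $qw_v=2(\kappa_0+\kappa_1+\kappa_2)$. As $w_v$ is primitive, $q$ is even. So $(q/2)\gamma_v=\frac12\sum\tk_a$ is an integral class mapped into $L$. This contradicts Lemma~\ref{lem:MV}(1).

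Thus the triangle has side lengths $(1,1,g)$ and area $g$. The number $d_l=\langle\kappa_l,p_l-p_{l'}\rangle$ is $\delta_e$ times the lattice height of $p_l$. This gives the formula, (1), (2) and the first part of (3). Finally, $\kappa_{\bar e_0}$ is a positive combination of $\kappa_1$ and $\kappa_2$, is killed by $p_1-p_2$, and is primitive in $L\cap N_v$.
\end{proof}

\section{Frames}\label{sec:frames}

A frame is a set of boundary vectors which behave, near an edge, like the coordinate axes of a complete intersection monomial curve. In this section we show how frames propagate across a node.

Let $\boxed{\cB}$ be the set of distinct boundary vectors. For $y\in\cB$ and $m\in A_j$, put
\[
m(y)=\langle y,m\rangle-\min\nolimits_{m'\in A_j}\langle y,m'\rangle\in\N .
\]
We say that $m$ \emph{meets} $U\subset\cB$ if $m(y)>0$ for some $y\in U$. A pair meets $U$ if one of its members does, and $U$ \emph{separates} the pair if exactly one does. We say that $f_j$ \emph{vanishes on} $U$ if every $m\in A_j$ meets $U$.

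For linearly independent $I\subset\cB$, let $V_I$ be its rational span, $\Z^I$ the group it generates and $\sigma_I$ the cone it generates. Let $m^I$ be the linear form on $V_I$ extending $y\mapsto m(y)$. Then $m^I-m'^I=m-m'$ on $V_I$, for $m,m'\in A_j$. For $x\in\sigma_I$ with support $U\subset I$, we have:
\begin{equation}\label{eq:min}
\begin{gathered}
\text{if $m$ does not meet $U$, then $m$ is minimal at $x$;}\\
\text{if $m\in A_j$ meets $U$ and is minimal at $x$, then $f_j$ vanishes on $U$.}
\end{gathered}
\end{equation}

\begin{definition}
Let $e$ be an oriented edge and let $I\subset\cB$ be linearly independent. Let $R$ be the set of indices of the pairs of $e$ which meet $I$. We call $I$ a \emph{frame} for $e$ if the following hold.
\begin{itemize}
\item[(F1)] $\kappa_e\in\Z_{>0}^I$, $\ V_I\cap\Q N_e=\Q\kappa_e$ and $|R|=|I|-1$.
\item[(F2)] Every non-empty $U\subsetneq I$ separates some pair of $e$.
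\item[(F3)] If $U\subset I$ and $|U|\ge2$, then at most $|U|-2$ of the $f_j$ vanish on $U$.
\item[(F4)] If $x\in V_I$ and all $r_j(x)$ are integers, then $x\in P_e+\Q N_e$. If moreover $x\in L+\Q N_e$, then $x\in\Z^I+\Q\kappa_e$.
\end{itemize}
\end{definition}

If $e$ points to an end $C$, then $\{w_C\}$ is a frame, with $R=\emptyset$. In general, (F1) shows that $(r_j)_{j\in R}$ maps $V_I$ onto $\Q^R$ with kernel $\Q\kappa_e$, and that both members of each pair in $R$ meet $I$. For $j\in R$ we write $\Pi_j$ for the plane in $V_I$ on which all $r_i$ with $i\neq j$ vanish.

\begin{lemma}\label{lem:frame}
Let $I$ be a frame.
\begin{enumerate}
\item For non-empty $U\subset I$, at most $|U|-1$ pairs have both members meeting $U$.
\item The cone $\Pi_j\cap\sigma_I$ is defined in $\Pi_j$ by $m_j^I\ge0$ and $m_j'^I\ge0$. In particular, if $x\in\Pi_j\cap\Z^I$ and $r_j(x)=\pm1$, then $x$ or $-x$ lies in $\sigma_I$.
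\item Let $\xi\in\Pi_j\cap\N^I$ satisfy $r_j(\xi)=1$ and have support $T\ne I$. Then $m_j'$ does not meet $T$, and $m_j^I$ is the coordinate function of an element of $T$. Exactly $|T|-1$ other pairs meet $T$, and they do so with both members.
\item Let $T\subsetneq I$ be met by exactly $|T|$ pairs. If $U\subset I$ separates none of the other pairs, then $U\smallsetminus T$ is empty or equals $I\smallsetminus T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider on $\CC^I$ the binomials $\prod z_y^{m_j(y)}-\prod z_y^{m_j'(y)}$, for $j\in R$. The set of vanishing coordinates of a common zero separates no pair, so by (F2) it is empty or equals $I$. Thus the origin is the only common zero in the subspace $\{z_y=0,\ y\in U\}$. By Krull's theorem, at least $|I|-|U|$ of the $|I|-1$ binomials are not identically zero there.

(2) The cone is two-dimensional and has $\kappa_e$ in its interior. The support of a boundary ray is a proper subset of $I$ and separates no pair other than the $j$-th. By (F2), one of $m_j^I,m_j'^I$ vanishes on that ray. Since $r_j$ has opposite signs on the two rays, each form vanishes on one of them. For the last assertion, note that two consecutive integers cannot have strictly opposite signs.

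(3) By (2) we have $m_j'^I(\xi)=0$ and $m_j^I(\xi)=1$. The $r_i$ have rank $|T|$ on $V_T$, so at least $|T|-1$ other pairs meet $T$. They kill $\xi$, so both their members meet $T$. By (1) there are exactly $|T|-1$ of them. The remaining $|I\smallsetminus T|-1$ pairs in $R$ meet $I\smallsetminus T$ with both members. By (1), the $j$-th pair does not. Since $m_j'$ meets $I\smallsetminus T$, the exponent $m_j$ does not. The equality $m_j^I(\xi)=1$ now gives the claim.

(4) The other $|I\smallsetminus T|-1$ forms $r_j$ with $j\in R$ are independent on $V_{I\smallsetminus T}$. Their common kernel there is spanned by the projection of $\kappa_e$, which has full support. If $U'=U\smallsetminus T$ were non-empty and proper in $I\smallsetminus T$, at least $|U'|$ of these pairs would meet $U'$. They would do so with both members, contradicting (1).
\end{proof}

For the rest of this section we fix a node $v$ with index $k$. We write $e_l$ for an edge of type $l$ leaving $v$, and abbreviate $N_{e_l},P_{e_l}$ to $N_l,P_l$. An edge leaving $v$, with a given frame, is \emph{repeating} if $k\in R$. The next two propositions treat the repeating and the non-repeating case. We verify (F4) for both of them at the end.

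\begin{proposition}\label{prop:rep}
Let $e_1$ be repeating, with frame $I$. After exchanging the types $0$ and $2$ if necessary, we have $d_2=1$, the vectors $\kappa_2$ and $\kappa_1-\kappa_2$ lie in $\N^I\smallsetminus\{0\}$, and $I$ is a frame for $\bar e_0$.
\end{proposition}

\begin{proof}
The plane $\Pi_k=V_I\cap\Q N_v$ contains $\kappa_1$. Choose $\xi=a_0\kappa_0+a_2\kappa_2\in\Pi_k$ with $a_2d_2-a_0d_0=1$. By (F4) and Lemma~\ref{lem:MV}(2), we have $\xi+s\kappa_1\in\Z^I$ for some $s\in\Q$. This vector lies in $L\cap N_v$. So $a_0,a_2,s$ are integers and $\xi\in\Z^I$.

The integers $a_0,a_2$ do not have strictly opposite signs. Replacing $\xi$ by $-\xi$ and exchanging the types $0$ and $2$ if necessary, we may assume $a_0,a_2\ge0$. Then $\xi\in\sigma$, so Lemma~\ref{lem:frame}(2) gives $\xi\in\sigma_I$.

The form $p_1^I$ is non-negative on $\sigma_I$. By the same lemma, $p_1^I=\alpha p_0^I+\beta p_2^I$ on $\Pi_k$, with $\alpha,\beta\ge0$. Put $c=p_0^I(\kappa_1)=p_2^I(\kappa_1)\ge1$ and $c'=p_0^I(\xi)\ge0$. Evaluating at $\kappa_1$ and at $\xi$ gives
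\[
c+d_1=(\alpha+\beta)c,\qquad c'-a_0d_0=(\alpha+\beta)c'+\beta .
\]
The first equality gives $\alpha+\beta>1$. The second then gives $a_0=c'=\beta=0$. Hence $d_2=1$ and $\xi=\kappa_2$. On $\kappa_1-\kappa_2$ the forms $p_0^I,p_2^I$ take the values $c,c-1$, so this vector lies in $\sigma_I$.

By Lemma~\ref{lem:node}, the edge $e_0$ is single and $\kappa_{\bar e_0}=\kappa_1+d_1\kappa_2$. Its pairs are those of $e_1$, with $p_0$ replaced by $p_1$. So (F1) and (F3) hold for $\bar e_0$. Let $T$ be the support of $\kappa_2$. Both $p_0$ and $p_1$ meet $I$, and neither meets $T$. If $U$ separates no pair of index $j\ne k$, then $U\smallsetminus T$ is empty or equals $I\smallsetminus T$, by Lemma~\ref{lem:frame}(3),(4). So $p_0$ meets $U$ if and only if $p_1$ does, and (F2) passes from $e_1$ to $\bar e_0$.
\end{proof}

\begin{proposition}\label{prop:new}
Let $e_1,e_2$ be non-repeating, with frames $I_1,I_2$, and let $e_0$ be single. Then $I=I_1\cup I_2$ is a frame for $\bar e_0$.
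\end{proposition}

\begin{proof}
For $l=1,2$, write $R_l,V_l,\sigma_l$ for the data of $I_l$, and put $\lambda_l=p_l-p_0$. As $k\notin R_1\cup R_2$, the exponent $p_0$ does not meet $I$. The form $\lambda_l$ is non-negative on $\sigma_l$ and vanishes on $V_{3-l}$. Also $\lambda_l(\kappa_l)=d_l$ and $\lambda_l(\kappa_0)=-d_0$. Put $S=R_1\cap R_2$.

\smallskip\noindent\emph{Step 1: each $j\in S$ gives a vector in $\sigma_1\cap\sigma_2$.}
Choose $x_l\in V_l$ with $r_j(x_l)=1$ and $r_i(x_l)=0$ for $i\ne j,k$. Then $x_1-x_2\in\Q N_v$. By (F4) and Lemma~\ref{lem:MV}(2), we may take $x_l\in\Z^{I_l}$. Then $x_1-x_2\in L\cap N_v$. Adding integral multiples of $\kappa_l$ to $x_l$, we arrange that $x_1-x_2=a\kappa_0$. So $\lambda_1(x_1)=-ad_0$ and $\lambda_2(x_2)=ad_0$.

By Lemma~\ref{lem:frame}(2), each $x_l$ lies in $\pm\sigma_l$. If $a>0$, then $-x_1\in\sigma_1$ and $x_2\in\sigma_2$, and the relation $a\kappa_0+x_2-x_1=0$ contradicts strong convexity. The case $a<0$ is symmetric. So $x_1=x_2$, and the two signs agree by strong convexity. After exchanging $m_j$ and $m_j'$ if necessary, we obtain
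\[
\xi_j\in\N^{I_1}\cap\N^{I_2},\qquad r_j(\xi_j)=1,\qquad r_i(\xi_j)=0\quad(i\neq j,k),\qquad \lambda_1(\xi_j)=\lambda_2(\xi_j)=0 .
\]
Let $T_j^l\subset I_l$ be its support. The exponent $p_l$ meets $I_l$ but none of the $T_j^l$, so $\bigcup_jT_j^l\ne I_l$. By Lemma~\ref{lem:frame}(3), $m_j^{I_l}$ is the coordinate function of some $y_j^l\in T_j^l$.

\smallskip\noindent\emph{Step 2: $y_j^1=y_j^2$.}
For non-empty $S'\subset S$, the set $\bigcup_{j\in S'}T_j^1$ separates some pair, by (F2). Its index $i$ lies in $S'$, because the other forms kill the $\xi_j$ with $j\in S'$. So $m_i'$ does not meet this set. Then the $i$-th pair does not meet $T_j^1$ for $j\in S'\smallsetminus\{i\}$. Iterating, we order $S$ so that
\begin{equation}\label{eq:order}
\text{the $i$-th pair does not meet $T_j^1$, for $i>j$ in $S$.}
\end{equation}

We prove by induction on $j\in S$ that $y_j^1=y_j^2=:y_j$, and that no $m_i$ with $i\ne j,k$ meets $\{y_j\}$. For $i<j$ in $S$, let $s_i$ be the smaller of the two coefficients of $y_i$ in the expansions of $\xi_j$ in $I_1$ and in $I_2$. Put
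\[
x=\xi_j-\sum_{i<j}s_iy_i\ \in\ \sigma_1\cap\sigma_2 .
\]
Then $m_j^{I_l}(x)=1$ for both $l$. For $i\neq j,k$, the exponent $m_i$ fails to meet at least one of the two supports of $x$. Indeed, this is clear for $i\notin S$. It follows from \eqref{eq:order} for $i>j$, and from the choice of $s_i$ for $i<j$. By \eqref{eq:min}, all these $m_i$ are minimal at $x$.

Fix $l$, write $T=T_j^l$, and let $U\subset T$ be the support of $x$ in $I_l$. By Lemma~\ref{lem:frame}(3), there are $|T|-1$ indices $i\ne j,k$ such that $m_i$ meets $T$. The set $T\smallsetminus U$ consists of vectors $y_i$ with $i<j$, so by induction at most $|T\smallsetminus U|$ of these exponents meet it. At least $|U|-1$ of them therefore meet $U$. By \eqref{eq:min}, the corresponding $f_i$ vanish on $U$. Now (F3) forces $|U|=1$, so $x=y_j^l$. This holds for both $l$. The minimality of the $m_i$ at $x$ completes the induction.

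\smallskip\noindent\emph{Step 3: the axioms.}
The set $K=\{y_j:j\in S\}$ lies in $I_1\cap I_2$ and has $|S|$ elements. The space $W=V_1+V_2+\Q N_v$ is spanned by $I$ and $\kappa_0$. The forms $r_j$ with $j\ne k$ map it onto $\Q^{R_1\cup R_2}$, with kernel $\Q N_v$. Hence
\[
|I|+1\ge\dim W=|R_1\cup R_2|+3=|I_1|+|I_2|-|S|+1\ge|I|+1 .
\]
So $I$ and $\kappa_0$ together are linearly independent, $K=I_1\cap I_2$, and $|R_1\cup R_2|=|I|-2$. With Lemma~\ref{lem:node}(3), this gives (F1), for $R=R_1\cup R_2\cup\{k\}$.

Let $U\subset I$ be non-empty and separate no pair of index $j\ne k$. We claim that $U$ is one of $I_1,I_2,I$. The pairs meeting $K$ are exactly those indexed by $S$. By Lemma~\ref{lem:frame}(4), $U$ contains or avoids each set $I_l\smallsetminus K$. For $j\in S$, the exponent $m_j$ meets only $y_j$. The exponent $m_j'$ meets both $I_1$ and $I_2$, and by \eqref{eq:order} it meets no $y_i$ with $i\le j$. If $U$ contains some $I_l\smallsetminus K$, descending induction on $j$ gives $K\subset U$. If $U\subset K$, then the largest $j$ with $y_j\in U$ gives a separated pair. This proves the claim. Both $I_1$ and $I_2$ separate $\{p_1,p_2\}$, so (F2) holds.

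It suffices to check (F3) for sets $U$ contained in neither $I_1$ nor $I_2$. The series $f_k$ does not vanish on $U$, because of $p_0$. By the claim, the $|I|-2$ binomials indexed by $R_1\cup R_2$ have only the origin as a common zero in $\{z_y=0,\ y\in U\}$. By Krull's theorem, at most $|U|-2$ of these pairs have both members meeting $U$. This gives (F3).
\end{proof}

\begin{proof}[Verification of \textup{(F4)} in Propositions~\ref{prop:rep} and~\ref{prop:new}]
Let $x\in V_I$ take integer values on the forms of $\bar e_0$. We write $x=x_1+x_2$ as follows. In Proposition~\ref{prop:rep}, choose $x_2\in\Q\kappa_2$ so that $p_2-p_0$ kills $x_1$. In Proposition~\ref{prop:new}, choose $x_l\in V_l$, and transfer multiples of the $\xi_j$ so that $r_j(x_2)=0$ for $j\in S$.

In both cases, each $x_l$ either lies in $\Q\kappa_l$, or lies in the span of the frame of $e_l$ and takes integer values on the forms of $e_l$. So $x_l\in P_l+\Q N_l$. Hence $x\in P_{\bar e_0}+x'$, with $x'\in\Q N_v$ and $\langle x',p_1-p_2\rangle\in\Z$. By Lemma~\ref{lem:node}(3), we have $x'\in N_v+\Q N_0\subset P_{\bar e_0}+\Q N_0$. This is the first half of (F4).

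Suppose moreover that $x\in L+\Q N_0$. By Lemma~\ref{lem:MV}(2) and (F4), we get $x_l\in\Z^I+\Q\kappa_l$. Modulo $\Z^I$, we may thus assume that $x\in\Q\kappa_1+\Q\kappa_2$. Then $x\in(L\cap N_v)+\Q\kappa_0+\Q\kappa_{\bar e_0}$. Comparing coordinates in the basis $\kappa_0,\kappa_1,\kappa_2$ gives $x\in\Z\kappa_1+\Z\kappa_2+\Q\kappa_{\bar e_0}\subset\Z^I+\Q\kappa_{\bar e_0}$.
\end{proof}

\section{Linear independence of the boundary vectors}\label{sec:indep}

In this section we propagate frames across the whole tree, and prove item (1) of Theorem~\ref{thm:main}. We call an oriented edge \emph{framed} if it has a frame, and we fix one frame for each framed edge.

\begin{theorem}\label{thm:indep}
There is a framed edge starting at an end of $\Gamma$, and the set $\cB$ is linearly independent.
\end{theorem}

The proof uses the following consequence of Section~\ref{sec:frames}.

\begin{lemma}\label{lem:advance}
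Let $a$ be an edge leaving a node $v$, and assume that all other edges leaving $v$ are framed. Then $\bar e$ is framed for some edge $e$ leaving $v$. If $a$ is framed too, we may take $e\neq a$.
\end{lemma}

\begin{proof}
If some framed edge is repeating, the first assertion follows from Proposition~\ref{prop:rep}. Otherwise apply Proposition~\ref{prop:new}, with $e_0=a$ if $a$ is single, and with any single $e_0$ if it is not.

Now let $a$ be framed. There are at least two single edges. So if no edge is repeating, we may apply Proposition~\ref{prop:new} with $e_0\ne a$. Otherwise, apply Proposition~\ref{prop:rep} to a repeating edge $e_1$. We are done unless $e_0=a$. In that case $\kappa_1-\kappa_2\in\sigma\smallsetminus\{0\}$, and $e_1$ is single because $d_2=1$. There are three possibilities.
\begin{itemize}
\item If $a$ is repeating, apply Proposition~\ref{prop:rep} to $a$.
\item If $e_2$ is repeating, apply it to $e_2$. As $\kappa_2-\kappa_1\notin\sigma$, it gives a frame for $\bar e_1$.
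\item If neither is repeating, Proposition~\ref{prop:new} gives a frame for $\bar e_1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Choose a framed edge $e$ whose branch is maximal for inclusion, and suppose that it starts at a node $v$. Consider the edges $e'\neq e$ outside the branch of $e$, oriented away from $v$. If some are not framed, take such an $e'$ farthest from $v$. It points to a node, where we apply Lemma~\ref{lem:advance} with $a=\bar e'$. This gives a framed edge, different from $e'$, whose branch strictly contains that of $e$. This is impossible, so all edges leaving $v$ are framed. But then the second assertion of Lemma~\ref{lem:advance}, with $a=e$, contradicts maximality.

Thus $e$ starts at an end $C_0$. Let $I_0$ be its frame, with index set $R$, and put $I=I_0\cup\{w_{C_0}\}$. Since $w_{C_0}=\kappa_{\bar e}$, this set is linearly independent by (F1). No pair of $e$ meets $\{w_{C_0}\}$. Hence the $n-|I|$ series $f_j$ with $j\notin R$ do not vanish on $I$. Moreover, (F3) holds for $I$. Indeed, if $w_{C_0}\in U$ and $f_j$ vanishes on $U$, then both members of the $j$-th pair meet $U\smallsetminus\{w_{C_0}\}$, and Lemma~\ref{lem:frame}(1) applies.

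We show that $\cB=I$ by moving through $G$. By Lemma~\ref{lem:pos}(2), the vector of the node adjacent to $C_0$ lies in the relative interior $\sigma_I^\circ$. In particular $\sigma_I^\circ\subset\sigma^\circ$. Let $uu'$ be an edge of $G$ with $w_u\in\sigma_I^\circ$, and consider its pairs. For $j\notin R$ the $j$-th pair is minimal at $w_u$, so by \eqref{eq:min} it does not meet $I$. These $n-|I|$ independent forms $r_j$ therefore define $V_I$, and $w_{u'}\in V_I$.

If $w_{u'}\in\sigma_I^\circ$, then $u'$ is compact. Otherwise the segment from $w_u$ to $w_{u'}$ contains a point $x\in\sigma_I$ with support $U\subsetneq I$. The common kernel of the $r_j$ is spanned by $w_u$ and $x$, so they have rank $|U|-1$ on $V_U$. At least $|U|-1$ pairs thus meet $U$, and they are minimal at $x$. By \eqref{eq:min} and (F3), we get $|U|=1$. Then $x\in\partial\sigma$, which forces $x=w_{u'}$. So $u'$ is a boundary curve, and $w_{u'}\in I$ because it is primitive. Since $G$ is connected, every boundary vector lies in $I$.
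\end{proof}

\section{End curves cut out by monomials}\label{sec:end}

In this section we show that a boundary curve which shares its vector with another one is topologically superfluous. This yields the remaining parts of Theorem~\ref{thm:main}.

Let $\boxed{I_e}\subset\cB$ be the set of boundary vectors in the branch of $e$. By Theorem~\ref{thm:indep} and Lemma~\ref{lem:pos}, it is the support of $\kappa_e$. So it is the only possible frame for $e$. Note that $I_e\cup I_{\bar e}=\cB$. At a node we write $I_l$ for the support of $\kappa_l$.

\begin{lemma}\label{lem:proper}
An edge $e$ is framed if and only if $I_e\ne\cB$. In that case, if $e$ points to a node, then $\bar e$ is single there.
\end{lemma}

\begin{proof}
A frame does not span $N_e$, so it is a proper subset of $\cB$. Conversely, let $I_e\ne\cB$, and argue by induction on the branch. We may assume that $e$ points to a node, with $\bar e=e_0$. We have $I_0\not\subset I_e$, since otherwise $I_e=\cB$. So $e_0$ is single. The edges $e_1,e_2$ are framed by induction. If neither is repeating, use Proposition~\ref{prop:new}. If $e_1$, say, is repeating, then Proposition~\ref{prop:rep} gives either a frame for $e$, or the excluded inclusion $I_0\subset I_1$.
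\end{proof}

\begin{lemma}\label{lem:notorsion}
Let $e\ne e'$ leave the same node, with $e'$ framed and $I_e\subset I_{e'}$. Then $P_e\subset L+N_e$.
\end{lemma}

\begin{proof}
Call the node $v$, and let $x\in P_e$. By Lemma~\ref{lem:MV}(3), $x$ is congruent modulo $\Q N_v$ to some $x'\in V_{I_{e'}}$. The values $r_j(x')$ are integers for $j\ne k$. The $k$-th form of $e'$ either vanishes on $V_{I_{e'}}$, or can be made zero on $x'$ by adding an element of $\Pi_k\subset\Q N_v$. By (F4), we then have $x'\in P_{e'}+\Q N_{e'}$. Lemma~\ref{lem:MV}(2) gives $x\in L+\Q N_e$, and $x\in N$.
\end{proof}

We define \emph{solid} edges recursively. An edge pointing to an end is solid. An edge $e$ pointing to a node is solid if all edges $e'\neq\bar e$ leaving that node are solid, and at most one of them has $\delta_{e'}>1$. If $e$ is solid, then $\Sigma_e$ is a solid torus with meridian $\tk_e$. Indeed, by induction it is Seifert fibered over a disk with at most one exceptional fiber. An edge $e$ leaving a node is \emph{removable} if it is solid and $\delta_e=1$.

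\begin{lemma}\label{lem:solid}
Let $e$ be framed, with $P_e\subset L+N_e$. If some coordinate of $\kappa_e$ equals $1$, then $e$ is solid.
\end{lemma}

\begin{proof}
We argue by induction, and may assume that $e$ points to a node $v$, with $\bar e=e_0$. Every other edge $e'$ leaving $v$ is framed. It satisfies $P_{e'}\subset L+N_{e'}$, by Lemma~\ref{lem:MV}(2). The inclusion $N_v\subset P_e$ gives $N_v=(L\cap N_v)+N_e$. Applying $p_1-p_2$, we get $\gcd(d_1,d_2)=1$. So $\kappa_e=d_2\kappa_1+d_1\kappa_2$.

After exchanging the types $1$ and $2$, we may assume that $d_2=1$, and that some $y\notin I_2$ has coefficient $1$ in $\kappa_1$. By induction the edges of type $1$ are solid. No edge of type $2$ is repeating, since Proposition~\ref{prop:rep} would give $I_1\subset I_2$ or $I_0\subset I_2$, and both are false. Hence $p_2^{I_2}(\kappa_2)=d_2=1$, and $\kappa_2$ has a coordinate equal to $1$. So the edges of type $2$ are solid too. By Lemma~\ref{lem:node}(1),(2), at most one of all these edges has $\delta>1$.
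\end{proof}

We call an edge \emph{two-sided} if both of its orientations are framed.

\begin{proposition}\label{prop:core}
Let $v$ be a node on a two-sided edge. Then at least two edges at $v$ are two-sided, and all the other edges leaving $v$ are removable.
\end{proposition}

\begin{proof}
All edges leaving $v$ are framed, by Lemma~\ref{lem:proper}. Suppose first that none is repeating. The single edges are then two-sided, by Proposition~\ref{prop:new}. If type $l$ has several edges, then $p_l^{I_l}(\kappa_l)=d_l=1$. These edges are removable, by Lemmas~\ref{lem:notorsion} and~\ref{lem:solid}.

Suppose now that $e_1$ is repeating. By Proposition~\ref{prop:rep}, we may assume that $e_0$ is two-sided, $d_2=1$ and $\kappa_1-\kappa_2\in\N^{I_1}\smallsetminus\{0\}$. So $I_2\subset I_1$, and $e_0,e_1$ are single. As $I_0\cup I_1=\cB$, neither of $I_0,I_1$ contains the other.

No edge of type $2$ is repeating, since Proposition~\ref{prop:rep} would give $\kappa_2-\kappa_1\in\sigma$ or $I_0\subset I_2$. Thus $p_2^{I_2}(\kappa_2)=1$, and the edges of type $2$ are removable, by Lemmas~\ref{lem:notorsion} and~\ref{lem:solid}. Finally, $\bar e_1$ is framed. This follows from Proposition~\ref{prop:new} if $e_0$ is not repeating. If it is, it follows from Proposition~\ref{prop:rep}, because $I_1\not\subset I_0$.
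\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:prelim} gives the presentations of splice quotients, and Theorem~\ref{thm:indep} gives (1). By that theorem, $\Gamma$ has a two-sided edge. Let $\Gamma_0$ be a connected component of the union of the two-sided edges. By Proposition~\ref{prop:core}, the ends of $\Gamma_0$ are boundary curves, which we call \emph{special}. Moreover, every edge leaving $\Gamma_0$ is removable.

If $C$ is special, Lemma~\ref{lem:proper} shows that no other boundary curve has the vector $w_C$. By (1), there is an $m\in M$ which is positive on $w_C$ and zero on the other boundary vectors. The corresponding monomial is holomorphic on the normal germ $Y$, and its zero set is $C$.

Let $G_0\subset G$ be the subtree spanned by the special curves. Consider an edge of $G$ leaving $G_0$ at a vertex $u$. It is reached from $\Gamma_0$ by a path in $\Gamma_u$ which starts with a removable edge. The solid torus of that edge has a meridian meeting $\gamma_u$ once. So its Seifert fibration by the circles $\gamma_u$ has no exceptional fiber. It follows that the part of $\Sigma$ beyond the given edge of $G$ is also a solid torus whose meridian meets $\gamma_u$ once.

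Contract the compact curves beyond this edge, if there are any. The link of the resulting normal point is the union of this solid torus and of one with meridian $\gamma_u$. It is therefore a $3$-sphere, and the point is smooth by Mumford's theorem \cite{Mu}. The image of $E_u$ is smooth there too, since its link is the core of the second solid torus, which is unknotted.

Doing this for all edges leaving $G_0$, we obtain a good resolution in which every leaf has a special end curve. This property survives the contraction of a $(-1)$-curve meeting at most two other exceptional curves. Indeed, a new leaf can only be the neighbor of a contracted leaf, and it inherits its end curve. So the property holds on the minimal good resolution, which proves (2). By Theorem~\ref{thm:ECT}, $Y$ is a splice quotient. Finally, distinct special curves have distinct vectors, so $t\le|\cB|\le n$.
\end{proof}

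Corollary~\ref{cor:zhs} is the case $H_1(\Sigma)=0$ of Theorem~\ref{thm:main}. Corollary~\ref{cor:uac} follows from Theorems~\ref{thm:main} and~\ref{thm:CPS} and Lemma~\ref{lem:quot}.

\begin{remark}
By Theorem~\ref{thm:ECT}, the monomials in Theorem~\ref{thm:main}(2) are powers of splice coordinates. Local tropicalizations are images of valuation spaces \cite{PPS}. Hence these monomials define a linear map which sends the local tropicalization of any faithful presentation onto the splice fan of \cite[Theorem 1.2]{CPS}.
\end{remark}

\section{The Newton non-degenerate embedding dimension}\label{sec:edim}

In this section we prove Theorem~\ref{thm:edim}. The examples in its second part come from a change of coordinates which turns a difference of two squares into a monomial.

\begin{proof}[Proof of Theorem~\ref{thm:edim}]
(1) By \cite[Theorems 1.1 and 2.1]{NW2}, the link of $X$ is an integral homology sphere, and the given diagram is that of its minimal good resolution. An embedding of $X$ as a Newton non-degenerate complete intersection is therefore a faithful presentation. Theorem~\ref{thm:main}(3) gives the lower bound, and Theorem~\ref{thm:CPS} shows that it is attained.

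(2) Consider a diagram with a central node $c$ of valency $2k$. It is joined to $k$ leaves $u_1,\dots,u_k$ by edges of weight $2$. It is also joined to $k$ nodes $v_1,\dots,v_k$ by edges of weight $10$ at $c$ and weight $20^{k-1}$ at $v_i$. Each $v_i$ has two leaves $x_i,y_i$ of weight $2$.

The edge condition holds, since $10\cdot20^{k-1}>4\cdot2^k10^{k-1}$. We have $\ell'_{v_i,u_i}=20^{k-1}$ and $\ell'_{c,x_i}=2$. So $u_i$ is admissible at $v_i$, and $x_i^5$ is admissible at $c$. We obtain a splice type singularity $X\subset\CC^{3k}$ with equations
\[
x_i^2-y_i^2-u_i=0\quad(1\le i\le k),\qquad
F_j=\sum_{i=1}^k\big(a_{ji}u_i^2+b_{ji}x_i^5\big)=0\quad(1\le j\le 2k-2).
\]
Here we choose the matrix $(a\,|\,b)$ with all entries and all maximal minors non-zero.

Put $x_i=s_i+t_i$ and $y_i=s_i-t_i$, and eliminate $u_i=4s_it_i$. Then $X$ is the complete intersection in $\CC^{2k}$ defined by the $F_j$. These are now linear combinations of the $2k$ polynomials $s_i^2t_i^2$ and $(s_i+t_i)^5$. No $u_i$ vanishes identically on $X$, so $X$ lies in no coordinate hyperplane.

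Fix a positive weight $w$, and let $S$ be the set of those among the $2k$ polynomials which have the least weight. If $w(s_i)=w(t_i)$, then $(s_i+t_i)^5\notin S$, because $s_i^2t_i^2$ has smaller weight. So the initial forms of the elements of $S$ are monomials, with linearly independent exponents. In particular, their differentials are independent on the torus.

The $\init_w(F_j)$ are the combinations of these monomials given by the columns of $(a\,|\,b)$ indexed by $S$, up to rescaling of columns. If $|S|\le2k-2$, these columns are independent, and there is no common zero in the torus. Otherwise they have rank $2k-2$, and the differentials of the $\init_w(F_j)$ are independent. Thus the system is Newton non-degenerate, and $\edim(X)\le2k$.
\end{proof}

\end{document}
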